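\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4,hyperref}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A multi-scale proof of coexistence in the three-species colicin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the colicin model of Durrett and Levin on $\bZ^2$, in which two toxin-producing strains and a sensitive strain compete for vacant sites. Its mean-field equations always eliminate the slower producer. Whether the three strains can nevertheless coexist on the lattice is Problem~8 in Durrett's 2009 list of open problems. We prove that they can, for a large finite interaction range and suitable rates. We also obtain coexistence of one producer with a faster sensitive strain, contrary to the conjecture in Problem~6 of the same list. The proof treats the strains on different scales: the strong producers are counted individually, the weak producers are described by a density, and the sensitive strain adjusts almost instantaneously to the other two.
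\end{abstract}

\noindent{\small\emph{AMS subject classification.} 60K35, 60J80, 92D25.\\
\emph{Keywords and phrases.} Interacting particle system, allelopathy, coexistence, multi-scale process, block construction.}

\tableofcontents

\section{Introduction}

Our aim is to show that three strains of bacteria which cannot live together in a well-mixed population can do so in the plane. Two of the strains release a toxin, colicin, which harms neither of them, and the third is sensitive to it. The more toxic a strain is, the more slowly it reproduces.

Durrett and Levin \cite{DL97} introduced a lattice model for this situation and observed in simulations that all three strains persist. Experiments on related communities of \emph{E.~coli} \cite{KRFB02,KR04} have since made it a standard example of diversity maintained by local interactions. In his Wald lectures \cite{D09}, Durrett asked for a proof that coexistence can occur in this model (Problem~8). He also conjectured that it cannot occur with one producer and one faster sensitive strain (Problem~6). To our knowledge, both questions have remained open.

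The usual route to coexistence is to let the interaction range or a stirring rate tend to infinity, and to transfer the persistence of a deterministic limit to the particle system by a block construction \cite{BD88}. This was done for grass, bushes and trees in \cite{DS91}, for several competition models in \cite{DN97}, and for a large class of stirred systems in \cite{D02}. In these limits all species are described by densities. For the colicin model, the resulting mean-field equations drive the strong producer to extinction. The same happens on the lattice when the sensitive strain is absent, by Neuhauser's theorem \cite{N92}. The closest positive result is that of Chan and Durrett \cite{CD06}, in which a fugitive species survives alongside a superior competitor. It relies on different dispersal kernels and on external fires, neither of which is available here.

We take our starting point from the work of Popovic and V\'eber \cite{PV20} on spatial reaction networks. Their idea is to scale each species according to its abundance. Abundant species become densities following a deterministic flow, while scarce species remain discrete and steer this flow. We apply it to a toxin so strong that one producer clears its whole neighbourhood of sensitive cells. The weak producers can then reproduce only in the area cleared by the strong ones, and their density falls near the edge of this area. Strong producers at the edge find extra room, which makes up for their lower birth rate. This advantage is invisible when the strong producers are replaced by a density. We do not use the limit theorem of \cite{PV20}, whose scarce species are attached to fixed locations. We work instead with drift inequalities for the mixed description, which hold whatever happens outside a given box.

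Some other ingredients are borrowed. That a local advantage can outweigh a small uniform handicap is in the spirit of the enhancements of Aizenman and Grimmett \cite{AG91}. Our treatment of errors on successive scales is a simple form of the hierarchical method of G\'acs \cite{G01}. Very toxic producers behave much like the trees of \cite{DS91}, a comparison which we believe Lanchier has made before for two strains.

The paper has three further parts. Section~\ref{s:model} defines the model, states Theorem~\ref{thm} and sets up the multi-scale description. Section~\ref{s:proof} proves the theorem, one strain at a time. Three technical lemmas are proved in Appendix~\ref{app}.

\section{The Colicin Model -- Definition and Multi-scale Description}\label{s:model}

\subsection{The model}

Two sites $x,y\in\bZ^2$ are \emph{neighbours} if $0<\|x-y\|_\infty\le R$, so that each site has $N=(2R+1)^2-1$ neighbours. A site is vacant (state $0$) or holds a strong producer (type $1$), a weak producer (type $2$) or a sensitive cell (type $3$). Let $f_i$ be the proportion of its neighbours that have type $i$. In the process $(\xi_t)_{t\ge0}$, the site changes state at the rates
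\[
0\to i:\ \beta_if_i\quad(i=1,2,3),\qquad 1\to0,\ 2\to0:\ 1,\qquad 3\to0:\ 1+\gamma_1f_1+\gamma_2f_2 .
\]
This is Example~3.2 of \cite{D09} with basic death rates equal to one. The case of interest is $\beta_1<\beta_2<\beta_3$ and $\gamma_1>\gamma_2$. The mean-field densities then satisfy
\[
\frac{d}{dt}\Big(\frac{\log u_1}{\beta_1}-\frac{\log u_2}{\beta_2}\Big)=\frac1{\beta_2}-\frac1{\beta_1}<0,
\]
so that $u_1\to0$ whenever $u_2(0)>0$.

We say that a set of types \emph{coexists} if there is a translation invariant stationary distribution under which, almost surely, each of these types occupies infinitely many sites and no other type is present.

\begin{theorem}\label{thm}
Let $\beta_2>1$ and $\gamma_2\ge0$. Choose, in this order, $\beta_1<\beta_2$ close enough to $\beta_2$, then $R$ large enough, then $M$ large enough, and finally $\beta_3$ large enough. Set $\gamma_1=M\beta_3$. Then

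$(i)$ types $1$, $2$ and $3$ coexist;

$(ii)$ types $1$ and $3$ coexist.
\end{theorem}

Part $(i)$ solves Problem~8 of \cite{D09}. Without type $2$, the process is the two-species colicin model, and so part $(ii)$ disproves the statement in Problem~6 when the range is large.

\begin{remark}
The rates in Theorem~\ref{thm} are ordered as in the simulations reported in \cite{D09}, but $R$, $\beta_3$ and $\gamma_1$ are very large. We prove nothing for the numerical values used there, nor for nearest neighbour interactions. Note also that, by $(ii)$, the strong producer alone does not completely exclude the sensitive strain in our regime.
\end{remark}

\subsection{Construction of the process}

Write $\beta=\beta_2$ and $\beta_1=(1-s)\beta$. We use the following independent Poisson marks, defined for all real times, for every site $x$ and every neighbour $y$ of $x$. We call $x$ the \emph{target} of the mark.
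\begin{itemize}
\item \emph{Death marks}, at rate $1$, make $x$ vacant.
\item \emph{Arrows} $y\to x$ occur at rate $\beta/N$, and each is \emph{reserved} with probability $s$. A vacant $x$ gets type $2$ if $y$ has type $2$. It gets type $1$ if $y$ has type $1$ and the arrow is not reserved.
\item \emph{$3$-arrows} $y\to x$, at rate $\beta_3/N$, give type $3$ to a vacant $x$ if $y$ has type $3$.
\item \emph{$i$-poisons} $y\to x$, at rate $\gamma_i/N$ for $i=1,2$, make $x$ vacant if $x$ has type $3$ and $y$ has type $i$.
\end{itemize}
The marks at positive times determine the Feller process $\xi$ from $\xi_0$. The word ``arrow'' alone never refers to a $3$-arrow. Let $(\cF_t)$ be the filtration generated by the marks and, for $t\geq 0$, by $\xi_0$.

A site is \emph{taken} if it has type $1$ or $2$, and \emph{available} otherwise. It is \emph{covered} if it has a neighbour of type $1$. Let $\bar\xi$ be obtained from $\xi$ by replacing each $3$ by $0$.

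\subsection{Multi-scale description}

When $\gamma_1\gg\beta_3\gg1$, we expect an available site to be vacant if it is covered, and to have type $3$ otherwise. Then $\bar\xi$ obeys the following \emph{reduced rule}:
\begin{quote}
death marks and arrows act on $\bar\xi$ as they do on $\xi$, except that arrows with an uncovered target have no effect.
\end{quote}
Rescale space by $R$, let $k$ be the uniform density on $[-1,1]^2$, and suppose that type $1$ is scarce. Formally, the limit $R\to\infty$ is then a piecewise deterministic process of the kind introduced in \cite{PV20}. A type $1$ individual at $x$ dies at rate $1$ and gives birth at $y$ at rate $\beta_1k(y-x)(1-u(y))\,dy$, while the density $u$ of type $2$ solves
\[
\partial_tu=\beta\,\1_{\{\text{covered}\}}(1-u)\,k*u-u .
\]
This picture is only a guide, and we now introduce the objects used in the proof.

\medskip\noindent{\bf Cells and pixels.} We take $s$ small and set
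\[
L=\lfloor s^{-1/2}\rfloor,\qquad m=L^3,\qquad \vep=1/m,\qquad \rho=1-1/\beta,\qquad\rho_1=1-1/\beta_1 .
\]
Thus $1/(2L^2)\le s\le1/L^2$. Let $a$ be the largest multiple of $m$ with $2a\le R$. We tile $\bZ^2$ by squares of side $a$, called \emph{cells}, and each cell by $m^2$ squares called \emph{pixels}. Cells are indexed by $\bZ^2$ with the supremum norm $|\cdot|$, and $B_k=\{z:|z|\le k\}$.

For large $R$, distinct sites in cells at distance at most $1$ are neighbours, neighbours are at most $3$ cells apart, and $N\le17a^2$. The \emph{inner pixels} of a site $y$ are the $(4m-1)^2$ pixels in the square centred at the pixel of $y$. They contain at least $(1-\vep)N$ sites, all of which are neighbours of $y$ or equal to $y$.

A configuration is \emph{crowded} in a set of cells if, in one of their pixels, the proportion of taken sites exceeds $\rho+\vep$ or the proportion of type $1$ exceeds $\rho_1+\vep$.

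\begin{lemma}\label{lem:crowd}
There are $t_0\ge1$ and $k_0$, depending only on $\beta$ and $s$, with the following property. Suppose that no initially taken site has a death mark in $[-t_0,0]$. Fix a rectangle $U$ of cells and $0\le t<t'$. There is an event, determined by the death marks and arrows with target within $k_0$ cells of $U$ during $[t-t_0,t']$, on which $\xi$ is not crowded in $U$ during $[t,t']$. Its probability tends to $1$ as $R\to\infty$.
\end{lemma}

Accordingly, we choose $\xi_0$ as follows. A site with no death mark in $[-t_0,0]$ gets type $1$ or $2$ by a fair coin toss, and every other site gets type $3$. The law of $\xi_0$ is a translation invariant product measure.

\begin{definition}
Let $U$ be a rectangle of cells and $I$ a compact time interval. A \emph{reduced process} in $U\times I$ is an adapted process with values in $\{0,1,2\}^U$ and arbitrary initial value, in which a site changes only at the death marks and arrows of which it is the target. Sites whose neighbours all lie in $U$ obey the reduced rule. At other sites, the new state may depend in any way on the mark and the past.

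We say that $\xi$ is \emph{regular} in $U\times I$ if, during $I$, it is not crowded in $U$ and $\bar\xi$ obeys the reduced rule at all sites whose neighbours lie in $U$.
\end{definition}

The next lemma replaces the finite range of dependence in the usual block construction.

\begin{lemma}\label{lem:product}
Let $U_i\times I_i$, $1\le i\le n$, be disjoint. Let $E_i$ be a measurable set of trajectories such that every reduced process in $U_i\times I_i$ has probability at most $p$ of being never crowded and belonging to $E_i$. Then
\[
\bP\big(\text{for all $i$, $\xi$ is regular in $U_i\times I_i$ and $\bar\xi|_{U_i\times I_i}\in E_i$}\big)\le p^n .
\]
\end{lemma}

\noindent{\bf Blocks.} A \emph{block} is an element $(z,n)$ of $\bZ\times\bZ$, in column $z$ and row $n$. It is a \emph{predecessor} of $(z',n+1)$ if $|z-z'|\le1$. Given a set $F$ of \emph{defects}, an \emph{open path} is a sequence of blocks outside $F$, each a predecessor of the next.

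A random set $F$ is \emph{$(p,r)$-sparse} if $\bP(A\subset F)\le p^{|A|}$ for every finite $A$ whose elements are at mutual distances greater than $r$. We write $p$-sparse for $(p,40)$-sparse. By splitting $A$ in all possible ways, we see that the union of two $p$-sparse sets is $2\sqrt p$-sparse.

Let $K=1000$. The \emph{$j$-block} $(z,n)$ is the set of blocks $[K^jz,K^j(z+1))\times[(10K)^jn,(10K)^j(n+1))$.

\begin{lemma}\label{lem:renorm}
There is an absolute constant $p_0>0$ such that, if $F$ is $p_0$-sparse, then for every $j\ge1$ there are a random set $F_j$ of $j$-blocks and a random set $\Sigma_j$ of blocks outside $F$ with the following properties.
\begin{itemize}
\item[$(a)$] $F_j$ is $(2^{-2^j},5)$-sparse.
\item[$(b)$] If $u\notin F_j$ and $v$ is a predecessor of $u$, every block of $\Sigma_j\cap u$ ends an open path that starts in $\Sigma_j\cap v$. This path stays in the $j$-columns at distance at most $2$ from that of $u$.
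\item[$(c)$] If $u\notin F_j$, each column of $u$ contains at least $2^j$ blocks of $\Sigma_j$.
\end{itemize}
Moreover, any given block in a row $n\ge0$ ends an open path from row $0$ with probability at least $1/2$.
\end{lemma}

We use the three kinds of blocks listed in Table~\ref{tab}. All of them lie along the first axis, and negative rows never contain defects. A block $u=(z,n)$ of width $w$ and duration $\tau$ has \emph{time span} $[n\tau,(n+1)\tau]$. For medium and large blocks we define the \emph{surroundings} $U(u)\times I(u)$ by
\[
U(u)=[w(z-4),w(z+4)]\times[-4w,4w],\qquad I(u)=[(n-1)\tau,(n+1)\tau]\cap[0,\infty).
\]

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}\hline
{\bf Blocks}&{\bf Width in cells}&{\bf Duration}&{\bf Used for}\\\hline
small&$L$&$2L^2$&type $1$\\
medium&$W=K^jL$&$T$&type $2$\\
large&$W'=K^JW$&$T'=(10K)^JT$&type $3$\\\hline
\end{tabular}
\caption{\label{tab}The three scales. Parameters are fixed in the order $\Lambda,s,j,R,J,M,\beta_3$.}
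\end{table}

Finally, let $q=(1-e^{-1})e^{-2\beta}$ and fix an integer $r_0\ge3$ with $(1-q)^{r_0}<q^{200}$. A cell is \emph{full} if all its sites are taken, and \emph{clear} if there is no full cell within distance $r_0$ of it. A space-time region is \emph{fed} if, just before each arrow in it with an available target $x$,
\begin{itemize}
\item $x$ is vacant if it is covered, and
\item $x$ has type $3$ if it is uncovered and its cell is clear.
\end{itemize}
If $U\times I$ is fed and $\xi$ is not crowded within $r_0$ cells of $U$ during $I$, then $\xi$ is regular in $U\times I$.

\section{Proof of coexistence (Theorem~\ref{thm})}\label{s:proof}

We show first that type $1$ spreads wherever $\xi$ is regular, and then that type $2$ spreads wherever type $1$ does. These estimates do not involve $\beta_3,\gamma_1,\gamma_2$. We then show that type $3$ keeps large regions fed, and we conclude in Section~\ref{ss:end}.

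The positive constants $c,C$ depend only on $\beta$, while $c_L,C_L$ may also depend on $s$. We write $\cA G$ for the drift of a function $G$ of a reduced process. Until crowding occurs, and away from the boundary, a type $1$ individual dies at rate $1$ and gives birth
\begin{equation}\label{rates}
\begin{array}{l}
\text{into each of its inner pixels at rate at least }(1-2s)/(4m-1)^2,\\
\text{into each cell at distance at most $1$ at rate at least }1/20 .
\end{array}
\end{equation}
Indeed, the proportion of available sites is at least $1/\beta-\vep$ in every pixel. By ignoring births in excess of either bound, we can follow subfamilies of distinct individuals which evolve as independent branching random walks until crowding.

\subsection{The strong producers}

Let $n_t(A)$ be the number of type $1$ individuals in a set $A$ of cells.

\begin{proposition}\label{prop:one}
There is $\Lambda$ such that the following holds for all small $s$ and then all large $R$. Consider a reduced process in $B_{6L}\times[0,2L^2]$ with $n_0(B_L)\ge\Lambda L^2$. With probability at least $1-p_0$, either it becomes crowded, or
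\begin{equation}\label{success}
n_t(B_L)\ge1\ \text{ for all }t\le1,\qquad n_{2L^2}\big(B_L+(kL,0)\big)\ge\Lambda L^2\ \text{ for }k=-1,0,1 .
\end{equation}
\end{proposition}

Let $\tau$ be the first time of crowding. We begin with an estimate which loses a constant factor.

\begin{lemma}\label{lem:transport}
There is $c_0=c_0(\beta)>0$ such that, if $n_0(B_{4L})\ge\lambda L^2$, $t\in[L^2/2,2L^2]$ and $B'\subset B_{4L}$ is a translate of $B_L$, then
$\bP(\tau>t,\ n_t(B')<c_0\lambda L^2)\le C/\lambda$.
\end{lemma}

\begin{proof}
Use the first line of \eqref{rates} for $\lceil\lambda L^2\rceil$ initial individuals, and discard births outside $B_{5L}$. The mean number of members of one subfamily in $B'$ at time $t$ is $e^{-2st}\ge e^{-4}$ times the probability that a random walk is in $B'$ at time $t$ without having left $B_{5L}$. This walk jumps at rate $1-2s$ to a uniformly chosen inner pixel. By the invariance principle, the probability is at least $c$ for large $L$, uniformly in the starting point, in $t$ and in $B'$. The size of a subfamily has second moment at most $1+2t\le5L^2$. Hence the total count has mean at least $c\lambda L^2$ and variance at most $C\lambda L^4$, and Chebyshev's inequality applies.
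\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Fix $\Lambda\ge1/c_0$ and put $\Lambda'=\Lambda/c_0$. Let $\sigma$ be the minimum of $\tau$ and the first time at which $n_t(B_{4L})>\Lambda'L^2$. The main task is to show that $\sigma\le L^2$ with high probability. In this proof, $o(1)$ refers to $L\to\infty$ with $\Lambda$ fixed, uniformly over large $R$.

\smallskip\noindent{\bf Step 1. A drift inequality.} Let $w(z)$ be the proportion of taken sites in cell $z$, and let $D(z)=\rho+\vep-w(z)$. Before $\sigma$ we have $D\ge0$, and the same is true pixel by pixel. Call a cell \emph{bare} if there is no type $1$ individual within distance $3$ of it.

For $z\in B_{2L}$, births increase $w(z)$ at speed at most $\beta(1-w(z))(\rho+C\vep)$, and deaths decrease it at speed $w(z)$. There are no births at all in a bare cell. Since $\beta(1-\rho)=1$, we obtain
\begin{equation}\label{driftD}
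\cA D(z)\ge-\beta D(z)-C\vep+\rho\,\1_{\{z\text{ bare}\}} .
\end{equation}

Take a smooth $\varphi:\mathbf R^2\to[0,1]$, equal to $1$ on $[-\frac52,\frac52]^2$ and to $0$ outside $[-3,3]^2$. Let $Y$ be the sum of $\varphi(\hat x/(aL))$ over the type $1$ sites $x$, where $\hat x$ is the centre of the pixel of $x$. The births guaranteed by the first line of \eqref{rates} are symmetric. Together with its death, they give each individual in $B_{4L}$ a contribution of at least $-C/L^2$ to $\cA Y$. An individual in a cell $z\in B_{2L}$ has additional births in $z$ at rate at least $cD(z)$. Therefore, before $\sigma$,
\begin{equation}\label{driftY}
\cA Y\ge cQ_0-C\Lambda',\qquad\text{where }Q_0=\sum_{z\in B_{2L}}n(z)D(z).
\end{equation}

We next correct $Y$ so as to make the bare cells appear. Let $\vartheta=1/(20(1+\beta))$ and
\[
Q=\sum_{z,z'\in B_{2L}}\vartheta^{|z-z'|}n(z)D(z'),\qquad
\Gamma=\sum_{z,z'\in B_{2L}}\vartheta^{|z-z'|}n(z)\1_{\{z'\text{ bare}\}} .
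\]
The drift of $Q$ has four parts.
\begin{itemize}
\item Deaths of type $1$ contribute $-Q$ through $n$.
\item If $z\ne z'$, an individual in $z$ gives birth at rate at least $1/20$ into a cell of $B_{2L}$ that is one step closer to $z'$. So births contribute at least $(1+\beta)(Q-Q_0)$ through $n$.
\item By \eqref{driftD}, changes of $D$ contribute at least $-\beta Q+\rho\Gamma-C\vep\Lambda'L^2$.
\item Simultaneous jumps of $n(z)$ and $D(z)$ contribute at least $-C\Lambda'L^2/a^2$.
\end{itemize}
As $a\ge L$, this gives $\cA Q\ge-(1+\beta)Q_0+\rho\Gamma-C\Lambda'$. By \eqref{driftY}, adding a small multiple of $Q$ to $Y$ yields a function $G$ with $\cA G\ge c\Gamma-C\Lambda'$ before $\sigma$, and $|G|\le C\Lambda'L^2$ up to time $\sigma$. Dynkin's formula now shows that
\begin{equation}\label{budget}
\bE\int_0^{\sigma\wedge(L^2+1)}\Gamma_t\,dt\le C\Lambda'L^2 .
\end{equation}

\smallskip\noindent{\bf Step 2. Bare cells keep appearing.} Fix $t\le L^2$ and work conditionally on $\cF_t$, on the event $H_t=\{\sigma>t,\ n_t(B_L)\ge L^2\}$. By Markov's inequality, at least half of the cells $z\in B_L$ satisfy
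\[
\sum_{z'\in B_{3L}}e^{-|z-z'|}n_t(z')\le C\Lambda' .
\]
Fix such a cell. The families of the individuals in $B_{3L}$ are dominated by independent branching random walks with birth rate $\beta$, death rate $1$ and steps of at most $3$ cells. If such a walk starts at distance $r$ from $z$, it has a member within distance $3$ of $z$ at time $t+1$ with probability at most $\min(1-c,Ce^{-r})$. Hence the probability that none of them does is at least $e^{-C\Lambda'}$.

We must also consider individuals born into $B_{3L}$ from outside during $[t,\sigma\wedge(t+1)]$. Their mean number is at most $\beta\Lambda'L^2$, and the family of each reaches the vicinity of $z$ with probability at most $Ce^{-L}$. Consequently, there is $\kappa=\kappa(\beta,\Lambda)>0$ such that, for large $L$,
\[
\bP(z\text{ is bare at time }t+1,\text{ or }\sigma\le t+1\mid\cF_t)\ge\kappa .
\]
Averaging over $z$, we find that with conditional probability at least $\kappa/4$, either $\sigma\le t+1$ or a proportion at least $\kappa/4$ of the cells of $B_L$ is bare at time $t+1$. Counting survivors, we also have $n_{t+1}(B_L)\ge L^2/4$ with conditional probability $1-o(1)$.

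Consider any configuration with this proportion of bare cells and with $n(B_L)\ge L^2/4$. We claim that $\Gamma\ge g(L)$, for some function $g$ tending to infinity.

Suppose first that at least $\log L$ cells of $B_L$ are not bare. By the isoperimetric inequality in a square, at least $c\sqrt{\log L}$ of them are adjacent to a bare cell of $B_L$. Each has a type $1$ individual within distance $3$, and one individual serves a bounded number of cells. Thus $\Gamma\ge c\sqrt{\log L}$. In the other case, every cell of $B_L$ is within distance $1+\sqrt{\log L}$ of a bare one, and $\Gamma\ge\vartheta^{1+\sqrt{\log L}}L^2/4$. This proves the claim. We have shown that, on $H_t$,
\begin{equation}\label{gain}
\bE\big[\Gamma_{t+1}\1_{\{\sigma>t+1\}}\mid\cF_t\big]\ge g(L)\big(\kappa/5-\bP(\sigma\le t+1\mid\cF_t)\big).
\end{equation}

\smallskip\noindent{\bf Step 3. Growth and spreading.} Since $\int_0^\infty\bP(t<\sigma\le t+1)\,dt\le1$, inequalities \eqref{budget} and \eqref{gain} give $\int_0^{L^2}\bP(H_t)\,dt=o(L^2)$. For $t\in[L^2/2,L^2]$, Lemma~\ref{lem:transport} gives $\bP(\sigma>L^2)\le\bP(H_t)+C/\Lambda$. Averaging over $t$, we get
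\[
\bP(\sigma>L^2)\le C/\Lambda+o(1).
\]
If $\sigma\le L^2$ and $\sigma<\tau$, we apply Lemma~\ref{lem:transport} from time $\sigma$, with $\lambda=\Lambda'$ and duration $2L^2-\sigma$. This gives the second part of \eqref{success}, except with probability $C/\Lambda$. The first part holds as soon as one initial individual has no death mark in $[0,1]$, which has probability $1-o(1)$. It remains to take $\Lambda$ large and then $L$ large.
\end{proof}

From now on $\Lambda$ and $s$ are fixed. The small block $(z,n)$ is \emph{good} if $n_{2L^2n}(B_L+(Lz,0))\ge\Lambda L^2$. It belongs to $F^{(1)}$ if it is good, $\xi$ is regular in $B_{6L}+(Lz,0)$ during its time span, and the translate of \eqref{success} fails. By Proposition~\ref{prop:one} and Lemma~\ref{lem:product}, $F^{(1)}$ is $p_0$-sparse. Let $F^{(1)}_j$ and $\Sigma^{(1)}_j$ be the sets given by Lemma~\ref{lem:renorm}.

\subsection{The weak producers}

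For $i\in\bZ$, let $\cO_i=B_{10L}+(i,0)$. Write $u_P$ for the proportion of type $2$ in a pixel $P$, and put $\theta=\min(\vep,e^{-t_0}/4)$. We say that $\cO_i$ is \emph{hot} if $u_P\ge\theta$ for one of its pixels.

Index the pixels of $\cO_i$ by $\{1,\dots,\ell\}^2$, where $\ell=(20L+1)m$. Let $\psi(k_1,k_2)=\sin\frac{\pi k_1}{\ell+1}\sin\frac{\pi k_2}{\ell+1}$ on $\cO_i$, and $\psi=0$ elsewhere. Then $c_L\le\psi\le1$ on $\cO_i$. The average of $\psi$ over the inner pixels of $y\in\cO_i$ is at least $\cos^2(\frac{\pi}{10L})\psi(y)\ge(1-s/5)\psi(y)$. So if each pixel of $\cO_i$ has a proportion at least $v$ of available sites, then for every taken $y\in\cO_i$,
\begin{equation}\label{eigen}
\frac1N\sum_{x\text{ available neighbour of }y}\psi(x)\ \ge\ v(1-\vep)(1-s/5)\,\psi(y).
\end{equation}

Given $j$, let $S=4L^2(10K)^j$. Every time interval of length $S$ contains the time span of a row of $j$-blocks of small blocks.

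\begin{lemma}\label{lem:cover}
Consider a reduced process during $[t-S,t+2]$, in a rectangle containing all cells within distance $3$ of $\cO_i$. The probability that it is never crowded, that
\begin{equation}\label{hyp}
\begin{array}{l}
\text{during $[t-S,t]$, the square $\cO_i$ is never hot, and}\\
\text{it contains type $1$ for a total time of at least $2^j$,}
\end{array}
\end{equation}
and that some cell of $\cO_i$ lacks type $1$ at some time in $[t+1,t+2]$, is at most $2\exp(-c_L2^j)+o(1)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of $\psi$ over the type $1$ sites. Stop the process when it becomes crowded, when $\cO_i$ becomes hot, or when $n(\cO_i)>\vep a^2/m^2$. Until then, \eqref{eigen} holds with $v=1-2\vep$. As $s$ is small, births increase $Z$ at mean speed at least $\frac{1+\beta}2Z$, while deaths decrease it at mean speed $Z$. The jumps of $Z$ are at most $1$. For a small $\alpha=\alpha(\beta)>0$, it follows that
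\[
\exp\Big(-\alpha Z_{t'}+c\int_{t-S}^{t'}Z_r\,dr\Big)
\]
is a supermartingale up to the stopping time. Thus the probability that we do not stop by time $t$, that \eqref{hyp} holds and that $n_t(\cO_i)\le y$ is at most $\exp(\alpha y-c_L2^j)$. We take $y=c_L2^j/(2\alpha)$. If we stop because $n(\cO_i)>\vep a^2/m^2$, then more than $y$ of these individuals survive until time $t$ with probability $1-o(1)$.

Finally, use the second line of \eqref{rates} from time $t$. The subfamily of each individual in $\cO_i$ occupies all cells of $\cO_i$ throughout $[t+1,t+2]$ with probability at least $c_L$, independently of the others. More than $y$ subfamilies all fail with probability at most $(1-c_L)^y$.
\end{proof}

Let $T_0=C_LS$, with a constant $C_L\ge10$ fixed in Step~2 below. Let $T$ be the least multiple of $2L^2(10K)^j$ exceeding $(W+3)T_0$. A medium block is thus a vertical stack of $j$-blocks of small blocks, and $T\le C_L'(10K^2)^j$. We call a medium block $u=(z,n)$ \emph{living} if
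\begin{itemize}
\item[(L1)] all small blocks of $\Sigma_j^{(1)}$ inside $u$ are good;
\item[(L2)] for each $i\in[Wz,W(z+1))$, the square $\cO_i$ is hot at least once in every interval of length $T_0$ in the time span of $u$;
\item[(L3)] $U(u)$ contains both types $1$ and $2$ for a total time of at least $1$ in this time span.
\end{itemize}

\begin{proposition}\label{prop:two}
There is $j$ such that, for all large $R$, there is a $p_0$-sparse set $F^{(2)}$ of medium blocks with the following property. If $u\notin F^{(2)}$, its surroundings are fed, and $u$ is in row $0$ or has a living predecessor, then $u$ is living.
\end{proposition}

\begin{proof}
{\bf Step 1. The defects.} Let $\delta>0$ be a small number depending on $s$ and $j$, to be fixed in Step~2. Let $b_P$ be the drift of $u_P$ under the reduced rule, a function of the configuration. We put $u=(z,n)$ in $F^{(2)}$ if one of the following occurs.
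\begin{itemize}
\item[(D1)] A $j$-block in column $z$, with time span in $I(u)$, belongs to $F_j^{(1)}$.
\item[(D2)] The event of Lemma~\ref{lem:crowd} fails for the $r_0$-neighbourhood of $U(u)$ and the interval $I(u)$.
\item[(D3)] $\xi$ is regular in the surroundings of $u$, and the event bounded in Lemma~\ref{lem:cover} occurs for some $i\in[Wz,W(z+1))$ and some integer $t$ with $[t-S,t+2]\subset I(u)$.
\item[(D4)] $\xi$ is regular in the surroundings of $u$, and $u_P(t)-\int^tb_P$ varies by more than $\delta$ over $I(u)$, for some pixel $P$ more than $3$ cells inside $U(u)$.
\item[(D5)] $n=0$, and at time $0$ a translate of $B_L$ in $U(u)$ has fewer than $\Lambda L^2$ individuals of type $1$, or a pixel of $U(u)$ has $u_P<\theta$.
\end{itemize}
By Lemma~\ref{lem:renorm}$(a)$, the blocks satisfying (D1) form a $(2T2^{-2^j})$-sparse set. By Lemmas~\ref{lem:product} and~\ref{lem:cover}, those satisfying (D3) form a sparse set with parameter $C\,WT\exp(-c_L2^j)+o(1)$. We choose $j$ so large that both parameters are as small as we wish for large $R$, and that $W$ is much larger than $L+r_0+k_0$ and $T>t_0$.

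For a reduced process, the martingales in (D4) have quadratic variation $O(Tm^2/a^2)$. Doob's inequality and Lemma~\ref{lem:product} show that (D4) defines a sparse set whose parameter tends to $0$ as $R\to\infty$. The events (D2) and (D5) have vanishing probability, and each is independent over blocks at mutual distances greater than $40$. Hence the union $F^{(2)}$ is $p_0$-sparse for large $R$.

\smallskip\noindent{\bf Step 2. Hot squares spread.} Let $u$ be as in the statement. Since its surroundings are fed and (D2) does not occur, $\xi$ is regular there. Goodness therefore propagates along all open paths of small blocks considered below.

Suppose that $u$ has a living predecessor, and let $t_1$ be the beginning of $I(u)$. Apply Lemma~\ref{lem:renorm}$(b)$ to pass from the lowest $j$-block of the predecessor to column $z$, and then upwards in this column. We find that all blocks of $\Sigma^{(1)}_j$ in column $z$ with time span in $I(u)\cap[t_1+S/2,\infty)$ are good. If $u$ is in row $0$, the paths given by Lemma~\ref{lem:renorm}$(b)$ cross row $0$ at blocks which are good by (D5), and the same conclusion holds from time $0$. This proves (L1).

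By Lemma~\ref{lem:renorm}$(c)$ and \eqref{success}, in this range of times each $\cO_{i'}$ with $i'\in[Wz,W(z+1))$ contains type $1$ for a total time of at least $2^j$ in every interval of length $S$. For such an $i'$, for $|i-i'|\le1$ and for $[t,t+T_0]$ in this range, we claim that
\begin{equation}\label{spread}
\cO_i\text{ hot at time }t\quad\Longrightarrow\quad\cO_{i'}\text{ hot at some time in }[t+1,t+T_0].
\end{equation}
Suppose not. By (D3), every cell of $\cO_{i'}$ contains type $1$ during $[t+S+3,t+T_0-1]$, so that all available sites of $\cO_{i'}$ are covered. Let $P$ be a pixel of $\cO_i$ with $u_P(t)\ge\theta$. Since $b_P\ge-u_P$, condition (D4) gives $u_P\ge\theta e^{-S-5}$ on $[t,t+S+4]$ if $\delta$ is small. Choose a pixel $P'$ of $\cO_{i'}$ in a cell at distance at most $1$ from that of $P$. On $[t+S+3,t+S+4]$ we have $b_{P'}\ge c_Lu_P-u_{P'}$. Therefore, with $\psi$ attached to $\cO_{i'}$, the function $V=\sum_{P''}\psi(P'')u_{P''}$ satisfies $V(t+S+4)\ge c_Le^{-S}$.

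As $\cO_{i'}$ is neither hot nor crowded, \eqref{eigen} holds with $v=1-\rho_1-2\vep\ge(1+s)/\beta-2\vep$. Since $\vep=L^{-3}$ is much smaller than $s$, we get $\sum\psi\, b\ge\frac s2V$ on $[t+S+4,t+T_0-1]$. For small $\delta$, condition (D4) and Gronwall's inequality yield
\[
V(t+T_0-1)\ge c_L\exp\big(-S+\tfrac s2(T_0-S-5)\big).
\]
But $V$ is at most the number of pixels of $\cO_{i'}$. This is a contradiction if the constant in $T_0=C_LS$ is large enough, which proves \eqref{spread}.

\smallskip\noindent{\bf Step 3. Conclusion.} If $u$ has a living predecessor, each of its squares is hot at some time in $[t_1+S,t_1+S+T_0]$. At most $W$ applications of \eqref{spread} make each square of $u$ hot before time $t_1+T$. If $u$ is in row $0$, all its squares are hot at time $0$ by (D5). In both cases, repeated use of \eqref{spread} with $i'=i$ gives (L2). After a hot time, type $2$ remains in the square for a time $S$, as seen in Step~2, and type $1$ is there for a total time of at least $2^j$ in this interval. This gives (L3).
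\end{proof}

We fix this $j$. Let $F_J^{(2)}$ and $\Sigma_J^{(2)}$ be obtained by applying Lemma~\ref{lem:renorm} to $F^{(2)}$.

\subsection{The sensitive strain}

Let $J$ be the least integer with $W'=K^JW\ge q^{-49a^2}$. Large blocks are the $J$-blocks of medium blocks. As $R\to\infty$ we have $J\to\infty$, $W'\le Kq^{-49a^2}$ and $T'\le TW'^2$. The \emph{square} of a large block in column $z$ is the set of cells $[W'z,W'(z+1))\times[0,W')$.

For an integer $k\ge0$, a site is \emph{free at $k$} if it has a death mark in $(k-1,k)$ and is the target of no arrow in $(k-1,k+1)$. This happens with probability $q$, independently over sites. Such a site is available from that death mark, or from time $0$ if $k=0$, until time $k+1$.

A cell is a \emph{refuge at $k$} if all sites of the $49$ cells within distance $3$ of it are free at $k$, and every cell within distance $r_0$ contains a site free at $k$. During $[k,k+1]$, a refuge at $k$ is clear and its sites are available and uncovered. We call it \emph{stocked} if all its sites have type $3$ at time $k$. By our choice of $\xi_0$, all refuges at $0$ are stocked.

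\begin{proposition}\label{prop:three}
Let $p>0$. Choose $R$ large, then $M$ large, then $\beta_3$ large. There is a $p$-sparse set $F^{(3)}$ of large blocks with the following property. Let $u\notin F^{(3)}$ be in row $0$, or have a predecessor at whose initial time all refuges in its square are stocked. Then the surroundings of $u$ are fed, $U(u)$ contains type $3$ throughout $I(u)$, and all refuges in the square of $u$ are stocked at the initial time of $u$.
\end{proposition}

\begin{proof}
Write $U=U(u)$ and $I=I(u)$. Call \emph{slow} the death marks, arrows and $2$-poisons whose target is within $r_0$ cells of $U$. Cut $I$ into open intervals, called \emph{pieces}, at the integers and at the times of slow marks. During a piece, no site of $U$ changes between being taken and available, or between being covered and uncovered. We put $u$ in $F^{(3)}$ unless the following four conditions hold.
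\begin{itemize}
\item[(G1)] For each integer $k\in I$, there is no set of $r_0$ cells of $U$, connected through their sides, containing no site free at $k$.
\item[(G2)] For each integer $k\in I$, the squares in the column of $u$ and in the two adjacent columns each contain a refuge at $k$.
\item[(G3)] For each piece and each self-avoiding path $x_0,\dots,x_l$ of neighbours in $U$, the piece has a subinterval in which $3$-arrows $x_0\to x_1,\dots,x_{l-1}\to x_l$ occur in this order and no $1$-poison has its target on the path.
\item[(G4)] If a piece ends with an arrow with target $x\in U$, then for every neighbour $y$ of $x$ it contains a $1$-poison $y\to x$ after which no $3$-arrow in the piece has target $x$.
\end{itemize}
These conditions are independent over blocks at mutual distances greater than $40$. It suffices to bound the probability that one of them fails.

For (G1), this probability is at most $CW'^2T'(1-q)^{r_0a^2}\le CTq^{-196a^2}(1-q)^{r_0a^2}$. It tends to $0$ as $R\to\infty$ by the choice of $r_0$. For large $R$, a cell is a refuge with probability at least $q^{49a^2}/2$, and a square offers $cW'^2$ independent trials. So (G2) fails with probability at most $CT'e^{-cW'}$, which also tends to $0$.

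Now fix $R$. The number of slow marks has finite mean, and their law does not involve $M$ or $\beta_3$. Look backwards from an arrow with target $x$. Among the $1$-poisons $y\to x$ and the $3$-arrows with target $x$, the first one we meet is a $3$-arrow with probability $N/(N+M)$. It lies in the current piece with probability tending to $1$ as $\beta_3\to\infty$. Thus (G4) holds with probability close to $1$ if $M$ and then $\beta_3$ are large. For fixed $M$, the pattern in (G3) occurs in an interval of length $1/\beta_3$ with a positive probability that does not depend on $\beta_3$. There are finitely many paths and pieces, so the probability of (G3) tends to $1$ as $\beta_3\to\infty$.

Let $u$ be as in the statement. At any time in $I$, two clear cells of $U$ are joined in $U$ by a path of cells which are not full, diagonal steps being allowed. Indeed, by planar duality they would otherwise be separated by a set of full cells connected through their sides. By (G1), this set has fewer than $r_0$ elements. It could then only cut off cells within distance $r_0$ of itself, and such cells are not clear. Choosing an available site in each cell of the path, we obtain a path of available neighbours between any two available sites in clear cells.

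Call a piece \emph{seeded} if, at its beginning, an uncovered site in a clear cell of $U$ has type $3$. Nothing can kill this individual during the piece. By (G3), type $3$ reaches every available uncovered site in a clear cell of $U$, and stays there until the piece ends.

The first piece is seeded, by (G2) and the hypothesis on $u$. At the end of a seeded piece in $[k,k+1]$, all sites of the refuges at $k$ in the three squares have type $3$. A slow mark changes at most one of them, so the next piece is seeded if it also lies in $[k,k+1]$. During the last piece of $[k,k+1]$, the refuges at $k+1$ are already clear, available and uncovered. They are therefore stocked, and the following piece is seeded too.

By induction all pieces are seeded. This proves the last two assertions and the second condition in the definition of a fed region. The first condition follows from (G4), applied to a type $1$ neighbour $y$ of $x$.
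\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm}}\label{ss:end}

We choose the parameters so that $F=F^{(2)}_J\cup F^{(3)}$ is $p_0$-sparse, which is possible since $J\to\infty$ with $R$. Say that a large block $u$ \emph{thrives} if all medium blocks of $\Sigma_J^{(2)}$ in it are living, $U(u)$ contains type $3$ throughout its time span, and all refuges in its square are stocked at its initial time.

Let $u\notin F$ be in row $0$ or have a thriving predecessor. By Proposition~\ref{prop:three}, its surroundings are fed and the two conditions on type $3$ hold. By Lemma~\ref{lem:renorm}$(b)$, each medium block of $\Sigma_J^{(2)}\cap u$ ends an open path that starts at a living block or in row $0$. The surroundings of the blocks on this path are contained in those of $u$, except possibly for an initial living block. By Proposition~\ref{prop:two} they are all living. Hence $u$ thrives.

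The last assertion of Lemma~\ref{lem:renorm} now shows that, for every $n\ge0$, the large block $(0,n)$ thrives and lies outside $F$ with probability at least $1/2$. In that case it contains a living medium block, by Lemma~\ref{lem:renorm}$(c)$. Let $H$ be the event that the finite set $U((0,0))$ contains all three types. By (L3),
\[
\int_{nT'}^{(n+1)T'}\bP(\xi_t\in H)\,dt\ge\frac12\qquad\text{for all }n\ge0 .
\]
Let $\mu$ be a limit point of the Ces\`aro averages of the laws of $\xi_t$. It is translation invariant, and stationary by the Feller property \cite[Proposition~I.1.8]{L85}. Since $H$ is a cylinder event, $\mu(H)\ge1/(2T')$.

Let $\mathcal C$ be the set of configurations with infinitely many sites of each of the three types. By Poincar\'e recurrence for the spatial shifts, $\mu(\mathcal C)\ge\mu(H)>0$. If $\xi_0\in\mathcal C$ then $\xi_t\in\mathcal C$ a.s., because infinitely many individuals of each type receive no death mark or poison by time $t$. By stationarity, $\mathcal C$ is also a.s.\ not entered from its complement. Hence $\mu(\cdot\mid\mathcal C)$ is stationary and translation invariant, which proves $(i)$.

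For $(ii)$, give type $1$ to all initially taken sites. In the definition of a living block, keep (L1) and require only type $1$ in (L3). Drop (D3), (D4) and the condition on $u_P$ in (D5). The part of the proof of Proposition~\ref{prop:two} preceding \eqref{spread} then gives its conclusion, and the rest of the argument is unchanged. \qed

\appendix
\section{Proofs of Lemmas~\ref{lem:crowd}, \ref{lem:product} and \ref{lem:renorm}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:crowd}]
Let $\omega$ be the contact process built from the death marks and all arrows. Start it from full occupancy at time $t-t_0$, and keep occupied all sites more than $k_0$ cells away from $U$. It contains all taken sites during $[t,t']$. This is also true when $t<t_0$, by the assumption on $\xi_0$.

Suppose that, from some time on, every site in a rectangle has a proportion at most $b$ of neighbours in $\omega$. In this rectangle, $\omega$ is then dominated by independent two-state chains with rates $\beta b$ upwards and $1$ downwards. After a further time $t_*$, their mean is at most $\Phi(b)+e^{-t_*}$, where $\Phi(b)=\beta b/(1+\beta b)$. Apply Hoeffding's inequality on a fine time grid, and bound in the same way the proportion of chains that jump between grid points. With probability tending to $1$ as $R\to\infty$, the density is at most $\Phi(b)+2e^{-t_*}$ in all pixels and neighbourhoods inside the rectangle, up to time $t'$.

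We start from $b=1$ and repeat, shrinking the rectangle by $3$ cells each time. The iterates $\Phi^n(1)$ decrease to $\rho$. So, for large $t_*$, finitely many steps bring the bound below $\rho+\vep$. This determines $t_0$ and $k_0$. Using only the arrows that are not reserved gives the bound $\rho_1+\vep$ for type $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Consider one box $U\times[t_1,t_2]$, and let $E$ be the set of trajectories in the corresponding $E_i$ that are never crowded. There are finitely many kinds $e$ of death marks and arrows with target in $U$, with rates $\lambda_e$ and total rate $\lambda$. A history $h$ consists of an initial configuration and a finite list of times, marks and resulting states. A mark $e$ at time $r$ extends $h$ in at most three admissible ways $h'$. The Bellman equation
\[
V(t,h)=e^{-\lambda(t_2-t)}\1_E(h)+\int_t^{t_2}e^{-\lambda(r-t)}\sum_e\lambda_e\max_{h'}V(r,h')\,dr
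\]
has a measurable solution with values in $[0,1]$, by contraction. Along any reduced process, $V(t,h_t)$ is a supermartingale ending at $\1_E$. It is a martingale for the reduced process that always chooses a maximiser. Hence $V(t_1,h)\le p$ for every initial configuration $h$.

In each box, run the reduced process that starts from $\bar\xi$ and, at sites with a neighbour outside the box, copies the new state of $\bar\xi$. It coincides with $\bar\xi$ if $\xi$ is regular in the box. Let $V^i$ be the corresponding supermartingale, extended by $p$ before $I_i$ and by its final value after $I_i$. It may jump downwards at the beginning of $I_i$, and is otherwise absolutely continuous between the marks of its own box. Marks in different boxes are a.s.\ not simultaneous. Therefore $\prod_iV^i$ is a supermartingale starting from $p^n$. Its final value is $1$ on the event in the statement.
\end{proof}

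\begin{proof}[Proof of Lemma~\ref{lem:renorm}]
We describe one step. For a $1$-block $u$, let $u^+$ be the union of the $1$-blocks within distance $2$ of $u$. Put $u\in F_1$ if $u^+$ contains two defects at distance greater than $40$. If $F$ is $p$-sparse, a union bound over these pairs shows that $F_1$ is $(C_*p^2,5)$-sparse, with $C_*=(250K^2)^2$. Call a block \emph{safe} if it is at distance greater than $120$ from all defects.

Let $u\notin F_1$, let $v$ be a predecessor of $u$, and let $(y,t)\in u$ be safe. We construct, backwards, an open path to $(y,t)$ from a safe block of $v$. If $u^+$ has no defect, this is immediate. Otherwise its defects have a bounding box $X\times X'$ with sides of length at most $40$, at distance greater than $80$ from $(y,t)$. Choose a column $y^*$ of $v$ at distance greater than $120$ from $X$.
\begin{itemize}
\item If $X'$ does not meet $[t-4K,t]$, move diagonally to column $y^*$, in at most $2K$ steps. Then go straight down to the lowest row of $v$.
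\item If $X'$ meets $[t-4K,t]$ and $y\in X$, then $X'$ lies below $t-80$, and we first leave $X$ in at most $41$ diagonal steps. Whether or not $y\in X$, we next go straight down to row $t-5K$, which is below $X'$. We then move diagonally to $y^*$, in at most $3K$ steps, and go down to the lowest row of $v$.
\end{itemize}
The path avoids all defects, its lowest block is safe, and it stays within $41$ columns of $u\cup v$. Note also that each column of $u$ contains at least $10K-281\ge2$ safe blocks.

Repeating this step defines $F_j$ from $F_{j-1}$, together with safe $(j-1)$-blocks, starting from $F_0=F$. Let $\Sigma_j$ consist of the blocks whose enclosing $i$-block is safe for every $0\le i<j$. If $C_*p_0\le1/2$, the sparsity parameters $p_j=C_*p_{j-1}^2$ satisfy $p_j\le2^{-2^j}$ and $p_j\le2^{-j}p_0$. This gives $(a)$, and $(c)$ follows by induction.

For $(b)$, take a block of $\Sigma_j\cap u$. Join its $(j-1)$-block to a safe $(j-1)$-block of $v$ by the path constructed above, and apply the induction hypothesis backwards along this path. The horizontal excursions at all levels add up to less than the width of a $j$-block.

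Finally, fix a block in a row $n\ge0$, and take $j$ so large that its $j$-block $u$ is in row $0$. The probability that the block is not in $\Sigma_j$, or that $u\in F_j$, is at most $241^2\sum_{i\ge0}p_i$. This is less than $1/2$ for small $p_0$. Outside this event, $(b)$ provides an open path from a negative row to the block, and this path crosses row $0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG91} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63:817--835, 1991.
\bibitem{BD88} M. Bramson and R. Durrett. A simple proof of the stability criterion of Gray and Griffeath. \emph{Probab. Theory Related Fields} 80:293--298, 1988.
\bibitem{CD06} B. Chan and R. Durrett. A new coexistence result for competing contact processes. \emph{Ann. Appl. Probab.} 16:1155--1165, 2006.
\bibitem{D02} R. Durrett. Mutual invadability implies coexistence in spatial models. \emph{Mem. Amer. Math. Soc.} 156, 2002.
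\bibitem{D09} R. Durrett. Coexistence in stochastic spatial models. \emph{Ann. Appl. Probab.} 19:477--496, 2009.
\bibitem{DL97} R. Durrett and S. Levin. Allelopathy in spatially distributed populations. \emph{J. Theoret. Biol.} 185:165--172, 1997.
\bibitem{DN97} R. Durrett and C. Neuhauser. Coexistence results for some competition models. \emph{Ann. Appl. Probab.} 7:10--45, 1997.
\bibitem{DS91} R. Durrett and G. Swindle. Are there bushes in a forest? \emph{Stochastic Process. Appl.} 37:19--31, 1991.
\bibitem{G01} P. G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} 103:45--267, 2001.
\bibitem{KRFB02} B. Kerr, M. A. Riley, M. W. Feldman and B. J. M. Bohannan. Local dispersal promotes biodiversity in a real-life game of rock--paper--scissors. \emph{Nature} 418:171--174, 2002.
\bibitem{KR04} B. C. Kirkup and M. A. Riley. Antibiotic-mediated antagonism leads to a bacterial game of rock--paper--scissors in vivo. \emph{Nature} 428:412--414, 2004.
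\bibitem{L85} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{N92} C. Neuhauser. Ergodic theorems for the multitype contact process. \emph{Probab. Theory Related Fields} 91:467--506, 1992.
\bibitem{PV20} L. Popovic and A. V\'eber. A spatial measure-valued model for chemical reaction networks in heterogeneous systems. arXiv:2008.12373, 2020.
\end{thebibliography}

\end{document}
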